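\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,tikz}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sP}{\mathsf{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

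\title{Cuts and Parity: The Vanishing Minors of\\ Gaussian Chain Graph Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the generic rank of every submatrix of the covariance matrix in a Gaussian chain graph model with the Lauritzen--Wermuth--Frydenberg (LWF) Markov property. These ranks encode conditional independences, tetrad constraints, and the higher-order constraints used to detect latent variables. For directed graphs, undirected graphs, and chain graphs with the alternative Markov property, they are given by trek separation. For LWF chain graphs, the available theory covered the minors that express conditional independence. Our barrier criterion covers all minors. It is a min--max formula that combines a cut term with a parity term of Tutte--Berge type, and an optimal barrier can be found in deterministic polynomial time. We also show that a separation criterion of the usual kind cannot exist: the ranks in an LWF model need not be the vertex connectivities of any directed graph.
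\end{abstract}

\section{Introduction}

A Gaussian graphical model forces certain submatrices of the covariance matrix to have low rank. Conditional independence is one constraint of this kind, and Spearman's vanishing tetrads are another. Rank constraints remain testable when some variables are unobserved. They are therefore a basic tool for learning latent structure \citep{spirtes2000,silva2006,huang2022} and for identifying parameters \citep{barber2022}. These uses require a rule that reads the ranks off the graph.

For many models the rule is \emph{trek separation}, due to \citet{sullivant2010}: the generic rank of a submatrix is the size of a minimum cut in an auxiliary directed graph. Their theorem covers directed acyclic graphs (DAGs), undirected graphs, and mixed graphs whose undirected edges describe the errors of a structural equation system. It was extended to directed cycles by \citet{draisma2013}. For chain graphs, this settles the models with the alternative Markov property (AMP) of \citet{andersson2001}.

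Trek separation does not cover the original chain graph models of \citet{lauritzen1989} and \citet{frydenberg1990}, known as LWF models. These describe systems in which groups of variables reach an equilibrium given their causes \citep{lauritzen2002}. Their conditional independences are well understood \citep{frydenberg1990,studeny1998,pena2011}. To our knowledge, it has remained open which other minors vanish. We answer this question for all chain graphs.

The models are defined as follows. Let $G=(V,E,D)$ be a chain graph with undirected edges $E$ and directed edges $D$. Let $K=(k_{uv})$ be a positive definite matrix whose off-diagonal entries are supported on $E$, and let $\Gamma=(\gamma_{uv})$ be supported on $D$. The random vector $Z=(Z_v)_{v\in V}$ solves $(K-\Gamma)^\top Z=\eta$ with $\eta\sim N(0,K)$, so its covariance matrix is
\begin{equation}\label{eq:sigma}
\Sigma=(K-\Gamma)^{-\top}K(K-\Gamma)^{-1}.
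\end{equation}
The difficulty is that $K$ occurs in all three factors. This produces cancellations that have no counterpart in structural equation models.

\begin{figure}[t]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,thick,inner sep=0pt,minimum size=0.65cm},every path/.style={thick}]
\node (v1) at (-1,0) {$v_1$};
\node (v2) at (1,0) {$v_2$};
\node (v3) at (0,1.3) {$v_3$};
\node (w1) at (-2.5,0) {$w_1$};
\node (w2) at (2.5,0) {$w_2$};
\node (b1) at (-4,0) {$b_1$};
\node (a2) at (4,0) {$a_2$};
\node (a3) at (-1.4,1.8) {$a_3$};
\node (b3) at (1.4,1.8) {$b_3$};
\draw (w1)--(v1)--(v2)--(w2);
\draw (v1)--(v3)--(v2);
\draw[blue,-latex] (b1)--(w1);
\draw[blue,-latex] (a2)--(w2);
\draw[blue,-latex] (a3)--(v3);
\draw[blue,-latex] (b3)--(v3);
\end{tikzpicture}
\caption{A chain graph with a minor that vanishes for reasons of parity.}
\label{fig:parity}
\end{figure}

\begin{example}\label{ex:intro}
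For the graph in Figure~\ref{fig:parity}, let
\[
A=\{v_1,w_1,w_2,a_2,a_3\},\qquad B=\{v_2,w_1,w_2,b_1,b_3\}.
\]
Then $\det\Sigma_{A,B}=0$ for all parameters. As we will see, the determinant reduces to that of a skew-symmetric matrix indexed by the triangle $v_1,v_2,v_3$, and it vanishes because three is odd.
\end{example}

Our main result, the \emph{barrier criterion}, shows that cuts and parity together account for all rank constraints. A barrier attaches a label from a fixed finite list to each vertex. Some vertices are cut, and the remaining edges that still matter fall into components with an odd number of terminals. The generic rank of $\Sigma_{A,B}$ is the least value of a barrier. Since $A$ and $B$ are arbitrary, any set of vertices may be latent.

For the proof, we replace $\Sigma$ by a bilinear form that has two coordinates per vertex and is linear in the parameters. We consider a parameter vector that cannot be improved by changing two of its entries, and we read a labeling off the kernels of the form. A dimension count shows that the corank is one in each resulting component and forces the component to have a tree structure. The parity conditions follow from this structure. Because only local improvements are needed, the argument also yields an algorithm.

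Section~\ref{sec:prelim} introduces the model and the bilinear form. The criterion is stated in Section~\ref{sec:criterion}, and the algorithm is given in Section~\ref{sec:algorithm}. Section~\ref{sec:comparison} shows that no minimum cut formula can replace the criterion. Section~\ref{sec:tree} develops the linear algebra behind the parity term. The longer proofs are in Appendices~\ref{app:main} and~\ref{app:other}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chain Graph Models}

A \emph{chain graph} $G=(V,E,D)$ has undirected edges $u-v\in E$ and directed edges $u\to v\in D$, with no loops and at most one edge between two vertices. It has no cycle that contains a directed edge and traverses all its directed edges forwards. The connected components of $(V,E)$ are the \emph{chain components}. We write $n=|V|$ and $\cE=V\sqcup E\sqcup D$, and we collect the parameters $k_{vv}$, $k_{uv}$ and $\gamma_{uv}$ in a vector $\theta\in\bR^{\cE}$.

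\begin{definition}
Let $\Theta_G\subset\bR^{\cE}$ be the open set on which $K$ is positive definite. The \emph{Gaussian LWF model} of $G$ consists of the matrices \eqref{eq:sigma} with $\theta\in\Theta_G$. For $A,B\subseteq V$, not necessarily disjoint or of equal size, the \emph{generic rank} $r_G(A,B)$ is the largest rank of $\Sigma_{A,B}$ in the model.
\end{definition}

The matrix $K-\Gamma$ is block triangular with positive definite diagonal blocks, so it is invertible. Given the preceding chain components, a component $\tau$ is normal with precision matrix $K_{\tau,\tau}$ and mean $K_{\tau,\tau}^{-1}(\Gamma_{V,\tau})^\top Z$. This is the usual LWF parametrization. The generic rank is attained outside a proper algebraic subset of $\Theta_G$.

\subsection{A Form That Is Linear in the Parameters}

Let $\Pi=\bR^2$ have coordinate functionals $x,y$, and put $z=x-y$. We distinguish three lines,
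\[
\sL=\ker x,\qquad \sR=\ker y,\qquad \sP=\ker z,
\]
and call $0,\sL,\sR,\sP,\Pi$ the \emph{special subspaces}. Let $\omega(\xi,\zeta)=x(\xi)y(\zeta)-y(\xi)x(\zeta)$. For subspaces $U,W\subseteq\Pi$, we have $\omega(U,W)=0$ exactly when one of them is zero or both are the same line.

For $\alpha,\beta\in\Pi^V$, define $M_\theta=\sum_{e\in\cE}\theta_eM_e$ by
\begin{equation}\label{eq:forms}
\begin{aligned}
M_v(\alpha,\beta)&=\omega(\alpha_v,\beta_v),\\
M_{u-v}(\alpha,\beta)&=\omega(\alpha_u,\beta_v)+\omega(\alpha_v,\beta_u),\\
M_{u\to v}(\alpha,\beta)&=x(\alpha_u)z(\beta_v)-z(\alpha_v)y(\beta_u).
\end{aligned}
\end{equation}
A \emph{marking} $(X,Y)$ assigns two special subspaces $X_v,Y_v$ to every vertex. We identify $X$ with $\bigoplus_vX_v$ and $Y$ with $\bigoplus_vY_v$. Let $\cA_\theta(X,Y)\subseteq X$ and $\cB_\theta(X,Y)\subseteq Y$ be the left and right kernels of $M_\theta$ restricted to $X\times Y$, and set
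\begin{equation}\label{eq:r}
\begin{aligned}
r_\theta(X,Y)&=2n-\dim X-\dim Y+\rk (M_\theta|_{X\times Y})\\
&=2n-\dim Y-\dim\cA_\theta(X,Y)=2n-\dim X-\dim\cB_\theta(X,Y).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:shrink}
If $X'\subseteq X$, then $r_\theta(X,Y)\le r_\theta(X',Y)$, with equality if $\cA_\theta(X,Y)\subseteq X'$. The analogous statement holds for $Y$ and the right kernel.
\end{lemma}
\begin{proof}
Use \eqref{eq:r} and $\cA_\theta(X',Y)=\cA_\theta(X,Y)\cap X'$.
\end{proof}

Given $A,B\subseteq V$, let $X^A_v=\sL$ for $v\in A$ and $X^A_v=\Pi$ otherwise. Similarly, let $Y^B_v=\sR$ for $v\in B$ and $Y^B_v=\Pi$ otherwise.

\begin{lemma}\label{lem:rank}
For $\theta\in\Theta_G$ we have $\rk\Sigma_{A,B}=r_\theta(X^A,Y^B)$. Consequently,
\[
r_G(A,B)=\max_{\theta\in\bR^{\cE}}r_\theta(X^A,Y^B).
\]
\end{lemma}
\begin{proof}
Let $x,z\in\bR^V$ and $y',z'\in\bR^V$ list the corresponding coordinates of $\alpha$ and $\beta$, and put $N=K-\Gamma$. Expanding \eqref{eq:forms} gives
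\[
M_\theta(\alpha,\beta)=(Nz)^\top y'+(Kz-N^\top x)^\top z'.
\]
On $Y^B$, the vectors $y',z'$ are arbitrary subject to $y'_B=0$. Hence $\alpha$ lies in the left kernel exactly when $x_A=0$, $z=K^{-1}N^\top x$, and $Nz=\Sigma^{-1}x$ is supported on $B$. The left kernel is thus isomorphic to the kernel of $\Sigma_{A,B}$, which has dimension $|B|-\rk\Sigma_{A,B}$. Since $\dim Y^B=2n-|B|$, the first claim follows. The second holds because a matrix that is linear in $\theta$ attains its largest rank on every nonempty open set.
\end{proof}

\section{Barrier Criterion}\label{sec:criterion}

Fix $A,B\subseteq V$. The following definitions use only inclusions among the five special subspaces, so they are conditions on a labeled graph. We name the labels that can occur.
\begin{center}
\begin{tabular}{ll}
\hline
type of $v$ & $(X_v,Y_v)$, where $\ell\in\{\sL,\sR,\sP\}$\\
\hline
\emph{source}; \emph{sink} & $(0,\Pi)$; $(\Pi,0)$\\
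\emph{cut vertex} of weight $1$ & $(0,\ell)$ or $(\ell,0)$\\
\emph{cut vertex} of weight $2$ & $(0,0)$\\
\emph{terminal}, or $\ell$-terminal & $(\ell,\ell)$\\
\emph{free} & $(\Pi,\Pi)$\\
\hline
\end{tabular}
\end{center}
Terminals and free vertices are \emph{two-sided}. The other types are \emph{one-sided}.

\begin{definition}[Admissible marking]\label{def:admissible}
An edge $e$ is \emph{active} if $M_e$ is nonzero on $X\times Y$. Explicitly, $u-v$ is active if $\omega(X_u,Y_v)\ne0$ or $\omega(X_v,Y_u)\ne0$, and $u\to v$ is active if
\[
(X_u\not\subseteq\sL\text{ and }Y_v\not\subseteq\sP)\quad\text{or}\quad(Y_u\not\subseteq\sR\text{ and }X_v\not\subseteq\sP).
\]
A marking is \emph{admissible} for $(A,B)$ if
\begin{itemize}
\item[(i)] $X_a\subseteq\sL$ for all $a\in A$, and $Y_b\subseteq\sR$ for all $b\in B$;
\item[(ii)] every vertex has one of the types above, and no active edge meets a cut vertex;
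\item[(iii)] every active directed edge has a two-sided head, and its tail is free or a $\sP$-terminal.
\end{itemize}
\end{definition}

\begin{definition}[Active graph]
The \emph{active graph} $H$ of an admissible marking is the undirected graph constructed as follows. Keep the active edges of $G$, and discard the one-sided vertices that become isolated. If a free vertex $u$ is the tail of an active edge, create a new $\sP$-terminal $u^*$, the \emph{port} of $u$, and move the tails of all active edges $u\to v$ to $u^*$. Finally, forget the directions.
\end{definition}

Note that $u$ and $u^*$ are not joined by an edge. The parity condition concerns the components of $H$. It needs an additional clause when a component contains sources or sinks.

\begin{definition}[Critical component]
Let $C$ be a connected component of $H$. A \emph{bundle} is a connected subgraph $S$ of $C$, with at least one edge and no terminal, such that
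\begin{itemize}
\item[(i)] every edge of $C$ at a source or sink of $S$ belongs to $S$, and
\item[(ii)] after the edges of $S$ are deleted from $C$, the vertices of $S$ lie in distinct components.
\end{itemize}
The components in (ii) are the \emph{branches} of $S$. The bundle is \emph{good} if it contains equally many sources and sinks, and exactly one of its branches contains an odd number of terminals.

The component $C$ is \emph{critical} if its number $t(C)$ of terminals is odd and its sources and sinks, if any, are covered by vertex-disjoint good bundles.
\end{definition}

\begin{definition}[Barrier]
A \emph{barrier} for $(A,B)$ is an admissible marking for which every component of $H$ is critical. Its \emph{value} is
\[
\val(X,Y)=(\text{total weight of the cut vertices})+(\text{number of sources and sinks in }H)+\sum_C\bigl(t(C)-1\bigr).
\]
\end{definition}

To see where the definition comes from, suppose that $H$ has no sources or sinks. On $X\times Y$, the form $M_\theta$ is then a restriction of an alternating form with one block for each component of $H$. A free vertex contributes two dimensions to its block and a terminal contributes one. A block with an odd number of terminals is therefore degenerate, which saves one unit of rank. Good bundles are not alternating, but they preserve this degeneracy. Our main result says that these are the only reasons for a drop in rank.

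\begin{theorem}[Barrier criterion]\label{thm:main}
For every chain graph $G$ and all $A,B\subseteq V$,
\[
r_G(A,B)=\min\{\val(X,Y):(X,Y)\text{ is a barrier for }(A,B)\}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:main}.

\begin{example}
Consider the graph $a\to u-v\leftarrow b$. For $A=\{a\}$ and $B=\{b\}$, let $a$ be a source, $b$ a sink, and $u,v$ be $\sP$-terminals. No edge is active and the value is $0$, so $Z_a$ and $Z_b$ are independent.

For $A=\{a,u,b\}$ and $B=\{v,u,b\}$, let $a$ be a source, give $u$ and $b$ the label $(0,\sR)$, and let $v$ be an $\sR$-terminal. Again no edge is active, and the value is $2$. This recovers the independence of $Z_a$ and $Z_v$ given $(Z_u,Z_b)$, which distinguishes the LWF from the AMP interpretation of this graph.
\end{example}

\begin{example}
We return to Example~\ref{ex:intro}. Let $a_2,a_3$ be sources and $b_1,b_3$ be sinks. Label $w_1$ by $(\sL,0)$ and $w_2$ by $(0,\sR)$. Let $v_1,v_2,v_3$ be an $\sL$-, an $\sR$- and a $\sP$-terminal, respectively. The active graph is the triangle, which is critical. The value is $2+(3-1)=4$, so the $5\times5$ matrix $\Sigma_{A,B}$ is singular.
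\end{example}

\begin{remark}
Several results in combinatorial optimization are close to Theorem~\ref{thm:main}. \citet{iwata1995} express the rank of a matrix of $2\times2$ blocks, each scaled by its own variable, as a minimum over subspaces of the planes; see \citet{hirai2022} for an algorithm. Our markings follow their idea. Their theorem does not apply here because each edge variable in \eqref{eq:forms} scales two blocks, and this is the source of the parity term. Formulas that mix cuts with odd components occur in the path packing theorem of \citet{mader1978} and in the theory of path-matchings \citep{cunningham1997}. A plane for each vertex and a line for each class of terminals also appear in the linear representation of Mader's problem \citep[Chapter~73]{schrijver2003}.
\end{remark}

The criterion also applies after conditioning, for instance on selection variables.

\begin{corollary}
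Let $A,B\subseteq V\setminus U$ with $|A|=|B|$. The conditional cross-covariance matrix of $Z_A$ and $Z_B$ given $Z_U$ is singular throughout the model if and only if $(A\cup U,B\cup U)$ has a barrier of value less than $|A|+|U|$.
\end{corollary}
\begin{proof}
This matrix is the Schur complement of $\Sigma_{U,U}$ in $\Sigma_{A\cup U,B\cup U}$.
\end{proof}

\section{Polynomial-Time Algorithm via Local Search}\label{sec:algorithm}

We find an optimal barrier by improving a numerical parameter vector, following the strategy of the algebraic matching algorithm of \citet{geelen2000}. The vector need not lie in $\Theta_G$.

\subsection{Stable Parameters}

For a subspace $\cA\subseteq\Pi^V$, let $\cA_v$ be its projection to the plane of $v$. The \emph{hull} of $\cA$ assigns to $v$ the smallest special subspace containing $\cA_v$. For $\theta\in\bR^\cE$, let
\[
X(\theta)=\text{hull of }\cA_\theta(X^A,Y^B),\qquad Y(\theta)=\text{hull of }\cB_\theta(X(\theta),Y^B).
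\]
Write $\cA(\theta)$ and $\cB(\theta)$ for the kernels of $M_\theta$ on $X(\theta)\times Y(\theta)$. By Lemma~\ref{lem:shrink},
\begin{equation}\label{eq:same}
r_\theta(X^A,Y^B)=r_\theta(X(\theta),Y^B)=r_\theta(X(\theta),Y(\theta)).
\end{equation}
Shrinking $Y^B$ to $Y(\theta)$ preserves the right kernel and can only enlarge the left kernel. Hence $X(\theta)$ and $Y(\theta)$ are the hulls of $\cA(\theta)$ and $\cB(\theta)$.

Let $\nu(\theta)$ be the number of edges $u-v\in E$ with $\omega(\cA(\theta)_u,\cA(\theta)_v)\neq0$. We order the vectors
\[
\Phi(\theta)=\bigl(r_\theta(X^A,Y^B),\ \dim X(\theta),\ \dim Y(\theta),\ \nu(\theta)\bigr)
\]
lexicographically.

\begin{definition}
A vector $\theta\in\bR^\cE$ is \emph{stable} if $\Phi(\theta')\le\Phi(\theta)$ for every $\theta'$ that differs from $\theta$ in at most two coordinates.
\end{definition}

\begin{theorem}\label{thm:stable}
If $\theta$ is stable, then $(X(\theta),Y(\theta))$ is a barrier of value $r_\theta(X^A,Y^B)$.
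\end{theorem}

This is the main step toward Theorem~\ref{thm:main}, and it is proved in Appendix~\ref{app:main}.

\subsection{Finding a Stable Vector}

The next lemma, proved in Appendix~\ref{app:other}, allows us to search over small integers only.

\begin{lemma}\label{lem:semi}
For every $\theta$ there is a polynomial $g$ of degree at most $20n^3$, with $g(\theta)\ne0$, that has the following property. If $g(\theta')\ne0$, then $\Phi(\theta')\ge\Phi(\theta)$. If moreover $\Phi(\theta')=\Phi(\theta)$, then $X(\theta')=X(\theta)$, $Y(\theta')=Y(\theta)$, and $\nu(\theta')$ and $\nu(\theta)$ count the same edges.
\end{lemma}

\begin{algorithm}[t]
\caption{Computing the generic rank and an optimal barrier.}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Chain graph $G$ and sets $A,B\subseteq V$.
\STATE Set $\theta=0$.
\WHILE{some $\theta'\in\{0,\dots,20n^3\}^\cE$ differs from $\theta$ in at most two coordinates and has $\Phi(\theta')>\Phi(\theta)$}
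\STATE Replace $\theta$ by $\theta'$.
\ENDWHILE
\RETURN $r_\theta(X^A,Y^B)$ and $(X(\theta),Y(\theta))$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
Algorithm~\ref{alg} runs in polynomial time and returns $r_G(A,B)$ together with a barrier of this value.
\end{theorem}
\begin{proof}
The vector $\Phi$ takes $O(n^5)$ values. Each iteration examines polynomially many candidates, and $\Phi$ is evaluated by Gaussian elimination over $\mathbb{Q}$. So the running time is polynomial.

Suppose that the final $\theta$ is not stable. Then some coordinate plane through $\theta$ contains a point $\theta^*$ with $\Phi(\theta^*)>\Phi(\theta)$. The polynomial that Lemma~\ref{lem:semi} associates with $\theta^*$ is nonzero on this plane. By its degree bound, it is nonzero at one of the grid points examined in line~2, so the loop would have continued. Thus $\theta$ is stable. By Lemma~\ref{lem:rank} and Theorems~\ref{thm:main} and~\ref{thm:stable},
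\[
r_\theta(X^A,Y^B)\le r_G(A,B)\le\val(X(\theta),Y(\theta))=r_\theta(X^A,Y^B).\qedhere
\]
\end{proof}

\section{Comparison With Trek Separation}\label{sec:comparison}

One might hope that a suitable notion of trek would turn Theorem~\ref{thm:main} into a minimum cut formula. We show that this is impossible.

Let $V^-$ and $V^+$ be two disjoint copies of $V$. The \emph{rank matroid} of a model is the column matroid of $(\mathrm{Id}\ \ \Sigma)$ at generic parameters. Its bases are the sets $(V\setminus A)^-\cup B^+$ for which $\Sigma_{A,B}$ is square and nonsingular.

Suppose there is a directed graph in which, for all $A$ and $B$, the generic rank of $\Sigma_{A,B}$ is the size of a minimum vertex cut between $A^-$ and $B^+$. By Menger's theorem, the rank matroid is then a gammoid. This is the situation for all models covered by trek separation \citep{sullivant2010,draisma2013}. Marginalizing and conditioning pass to minors of the rank matroid. We use two standard facts: minors of gammoids are gammoids, and the cycle matroid $M(K_4)$ is not a gammoid \citep{oxley2011}.

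\begin{theorem}\label{thm:gammoid}
Add two vertices $a_1,b_2$ and the edges $a_1\to v_1$ and $b_2\to v_2$ to the graph in Figure~\ref{fig:parity}. The rank matroid of the resulting LWF model has $M(K_4)$ as a minor. Hence its generic ranks are not the minimum vertex cuts of any directed graph. In particular, no Gaussian DAG model, with any number of latent and selection variables, has the same generic ranks.
\end{theorem}
\begin{proof}
Start from the sets in Example~\ref{ex:intro}, and add $a_1$ and $b_2$ to both. Consider six modifications:
\[
\begin{array}{lll}
(1)\ \text{remove $a_1$ from $B$},&(2)\ \text{add $v_2$ to $A$},&(3)\ \text{add $v_3$ to $A$},\\
(1')\ \text{add $v_1$ to $B$},&(2')\ \text{remove $b_2$ from $A$},&(3')\ \text{add $v_3$ to $B$}.
\end{array}
\]
Each of the first three removes one element from $(V\setminus A)^-\cup B^+$, and each of the last three adds one. For $I,J\subseteq\{1,2,3\}$, apply $(i)$ for all $i\notin I$ and $(j')$ for all $j\notin J$.

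Assume that all parameters are nonzero, and shrink $(X^A,Y^B)$ by Lemma~\ref{lem:shrink}. Let $u\to v$ be a directed edge, which is the only edge at $u$.
\begin{itemize}
\item If $u\in A\setminus B$, testing against $Y_u=\Pi$ shows that every left kernel vector has $\alpha_u=0$ and $\alpha_v\in\sP$.
\item If $u\in B\setminus A$, every right kernel vector likewise has $\beta_u=0$ and $\beta_v\in\sP$.
\item If $u\in A\cap B$, every left kernel vector has $\alpha_u=0$.
\end{itemize}
After the corresponding reductions, $w_1$ has label $(\sL,0)$, which forces $\beta_{v_1}\in\sL$. Similarly, $w_2$ has label $(0,\sR)$, which forces $\alpha_{v_2}\in\sR$. We shrink accordingly.

Let $\ell_1,\ell_2,\ell_3$ span $\sL,\sR,\sP$. Now $X_{v_i}$ is spanned by $\ell_i$ for $i\in I$ and is zero otherwise, and the same holds for $Y_{v_j}$ and $J$. Only edges of the triangle can be active. With the matrix $N=(k_{v_iv_j}\,\omega(\ell_i,\ell_j))_{i,j}$, equation \eqref{eq:r} becomes
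\[
\rk\Sigma_{A,B}=|A|-|J|+\rk N_{I,J}=|B|-|I|+\rk N_{I,J}.
\]
So we obtain a basis exactly when $N_{I,J}$ is square and nonsingular. The matrix $N$ is skew-symmetric with nonzero off-diagonal entries. Its only singular square submatrices are its three diagonal entries and $N$ itself. The minor on the six modified elements is therefore the simple rank-three matroid with four three-point lines, which is $M(K_4)$.
\end{proof}

\section{Tree Forms}\label{sec:tree}

In this section we describe the bilinear form carried by a component of the active graph.

Let $(X,Y)$ be admissible. For a component $C$ of $H$, put $X(C)=\bigoplus_{v\in C}X_v$ and $Y(C)=\bigoplus_{v\in C}Y_v$, ports included. Define a form on $X(C)\times Y(C)$ by
\[
F_C(\alpha,\beta)=\sum_{v\in C\text{ free}}k_{vv}\,\omega(\alpha_v,\beta_v)+\sum_{u-v\text{ in }C}s_{uv}\bigl(\omega(\alpha_u,\beta_v)+\omega(\alpha_v,\beta_u)\bigr),
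\]
where $s_{uv}=\theta_e$ if the edge comes from $e\in E$, and $s_{uv}=-\theta_e$ if it comes from $e\in D$.

Let $p=(1,1)\in\sP$. We lift $\alpha\in X$ and $\beta\in Y$ to the vertices of $H$ by keeping their components and setting $\hat\alpha_{u^*}=x(\alpha_u)p$ and $\hat\beta_{u^*}=y(\beta_u)p$ at the ports.

\begin{lemma}\label{lem:lift}
For $\alpha\in X$ and $\beta\in Y$, we have $M_\theta(\alpha,\beta)=\sum_CF_C(\hat\alpha,\hat\beta)$.
\end{lemma}
\begin{proof}
Inactive edges and vertices that are not free contribute nothing to $M_\theta$. Since $\omega(\xi,p)=z(\xi)$,
\[
-M_{u\to v}(\alpha,\beta)=\omega(x(\alpha_u)p,\beta_v)+\omega(\alpha_v,y(\beta_u)p).
\]
If $u$ is free, this is the term of the edge $u^*-v$. If $u$ is a $\sP$-terminal, then $x(\alpha_u)p=\alpha_u$ and $y(\beta_u)p=\beta_u$, so it is the term of the edge $u-v$.
\end{proof}

For inductive arguments it is convenient to work with a larger class of forms.

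\begin{definition}[Tree form]
Consider a finite tree whose nodes are called \emph{cells} and \emph{bundles}, with every edge joining a cell to a bundle. Each edge carries a \emph{shared} copy of $\Pi$.
\begin{itemize}
\item A cell $i$ carries an alternating form $\sigma_i$ on a space $W_i$, which is the direct sum of the shared planes at $i$ and one further space.
\item A bundle $S$ carries some \emph{private left} and \emph{private right} copies of $\Pi$. Its \emph{left planes} are its shared and private left planes, and its \emph{right planes} are defined likewise. It also carries an arbitrary real matrix $c^S$, with rows indexed by its left planes and columns by its right planes.
\end{itemize}
The associated \emph{tree form} is
\[
F(\alpha,\beta)=\sum_i\sigma_i(\alpha|_{W_i},\beta|_{W_i})+\sum_S\sum_{u,v}c^S_{uv}\,\omega(\alpha_u,\beta_v).
\]
Here $\alpha$ ranges over the direct sum of all $W_i$ and all private left planes, and $\beta$ over the direct sum of all $W_i$ and all private right planes.

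A subtree is \emph{odd} if the dimensions of its cells have an odd sum, and \emph{even} otherwise. A bundle is \emph{good} if it has equally many private left and right planes, and deleting it leaves exactly one odd subtree.
\end{definition}

Suppose that the sources and sinks of $C$ are covered by vertex-disjoint bundles. Then $F_C$ is a tree form. Its cells are the components left after deleting the bundle edges, the sources and the sinks. The shared planes are those of the free vertices in the bundles, the private left planes are those of the sinks, and the private right planes are those of the sources. Condition (ii) in the definition of a bundle ensures that we get a tree. A subtree is odd exactly when it contains an odd number of terminals, so the two notions of a good bundle agree.

The following two lemmas are proved in Appendix~\ref{app:other}.

\begin{lemma}\label{lem:degenerate}
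If the tree is odd and all bundles are good, then $F$ is degenerate.
\end{lemma}

\begin{lemma}\label{lem:parity}
Suppose that the left and right kernels of a tree form are one-dimensional, spanned by $\alpha$ and $\beta$. Suppose also that, for each bundle $S$, the components of $\alpha$ on the left planes of $S$ and of $\beta$ on the right planes of $S$ are nonzero and lie on a common line $t_S\subset\Pi$. Then the tree is odd and all bundles are good.
\end{lemma}

\section{Discussion}

The barrier criterion describes all vanishing minors of Gaussian LWF chain graph models, including models with latent or selection variables. Theorem~\ref{thm:gammoid} has a statistical consequence: there are equilibrium models that can be told apart from every Gaussian DAG model with hidden variables by their generic ranks alone.

Several questions remain. Algorithm~\ref{alg} is polynomial, but its exponent is large, and an augmenting path algorithm would be preferable in practice. Our result concerns minors only, and it does not describe the other polynomial constraints that may hold among the observed variables. Finally, many methods for structure learning and parameter identification rest on trek separation. It is natural to ask how much of that theory carries over to LWF models when separators are replaced by barriers.

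\appendix

\section{Proof of Main Result}\label{app:main}

We repeatedly use a consequence of Cramer's rule. Fix a marking, a vector $\theta$, and a nonzero minor of maximal size of $M_\theta|_{X\times Y}$. Every left kernel vector $\alpha$ then extends to a vector $\alpha(\theta')$ of polynomials of degree at most $2n$, which lies in the left kernel at every $\theta'$ where this minor is nonzero and the rank is unchanged. The same holds for right kernel vectors. We call these \emph{Cramer extensions}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(X,Y)$ be a barrier. A critical component $C$ with $f$ free vertices and $j$ sinks has $j$ sources, so $\dim X(C)=\dim Y(C)=t(C)+2f+2j$. Therefore
\begin{equation}\label{eq:value}
\val(X,Y)=2n-\dim X-\dim Y+\sum_C(\dim X(C)-1).
\end{equation}
By Lemmas~\ref{lem:lift} and~\ref{lem:degenerate}, the last sum bounds the rank of $M_\theta$ on $X\times Y$ for every $\theta$. Lemmas~\ref{lem:shrink} and~\ref{lem:rank} now give $r_G(A,B)\le\val(X,Y)$.

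Conversely, a maximizer $\theta$ of $\Phi$ is stable and satisfies $r_\theta(X^A,Y^B)=r_G(A,B)$. By Theorem~\ref{thm:stable}, it yields a barrier of this value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Write $X,Y,\cA,\cB$ for $X(\theta),Y(\theta),\cA(\theta),\cB(\theta)$, and write $\theta+se$ for the vector obtained by adding $s$ to coordinate $e$. Call $\theta'$ \emph{nearby} if it is sufficiently close to $\theta$ and differs from it in at most two coordinates. By stability and Lemma~\ref{lem:semi}, all nearby vectors have the same value of $\Phi$, the same marking, and the same edges counted by $\nu$. By \eqref{eq:same}, the rank of $M_{\theta'}$ on $X\times Y$ is also the same for all of them. The proof consists of five claims.

\medskip\noindent\textbf{Claim 1.} If $\theta'=\theta+se$ with $s$ small, then
\begin{equation}\label{eq:first}
M_f(\alpha,\beta)=0\qquad\text{for all }f\in\cE,\ \alpha\in\cA(\theta'),\ \beta\in\cB(\theta').
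\end{equation}

This is the classical argument of \citet{flanders1962}. The rank is constant along $\theta'+tf$ for small $t$, so a Cramer extension gives a curve $\alpha(t)$ through $\alpha$ with $M_{\theta'+tf}(\alpha(t),\beta)=0$. Differentiate at $t=0$ and use that $\beta$ lies in the right kernel.

\medskip\noindent\textbf{Claim 2.} The marking is admissible. If $v$ is two-sided or meets an active edge, then the nonzero spaces among $\cA_v,\cB_v$ are equal to one line $t_v$. This line is special exactly when $v$ is a terminal. Every active edge $u-v$ with a one-sided end has $t_u=t_v$.

\medskip
Recall that $X$ and $Y$ are the hulls of $\cA$ and $\cB$. Condition (i) of Definition~\ref{def:admissible} holds since $X\subseteq X^A$ and $Y\subseteq Y^B$. If $\cA_v$ and $\cB_v$ are both nonzero, then \eqref{eq:first} for $f=v$ shows that they are the same line. So $v$ is a terminal if this line is special, and free otherwise.

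Let $u\to v$ be active. By \eqref{eq:first},
\[
x(\alpha_u)z(\beta_v)=z(\alpha_v)y(\beta_u)\qquad\text{on }\cA\times\cB.
\]
By the hull property, one side is not identically zero, and hence neither is. So both ends are two-sided, $t_u\notin\{\sL,\sR\}$, and $t_v\ne\sP$. This gives condition (iii).

Let $u-v$ be active, say $\omega(X_u,Y_v)\neq0$, and suppose that an end is one-sided. Then $Y_u=0$ or $X_v=0$, so \eqref{eq:first} reads $\omega(\cA_u,\cB_v)=0$. Thus $\cA_u=\cB_v$ is a line. It is not special because $\omega(X_u,Y_v)\ne0$. So $X_u=Y_v=\Pi$, and neither end is a cut vertex. This proves Claim~2.

\medskip
Call an active edge \emph{parallel} if it is an undirected edge $u-v$ with $t_u=t_v$, and \emph{crossing} otherwise. Crossing edges have two-sided ends, and parallel edges meet no terminal. Claim~2 holds equally at $\theta+se$ for small $s$, and the parallel edges there are the same. For edges with a one-sided end this is part of Claim~2, and for the others it holds because $\nu$ counts the same edges.

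Let $\Delta$ be a connected component of the subgraph of $G$ formed by the active edges, other than an isolated one-sided vertex. All forms $M_e$ on $X\times Y$ are block diagonal with respect to the components of this subgraph. We write $X_\Delta,Y_\Delta,\cA_\Delta,\cB_\Delta$ for the parts belonging to $\Delta$. Choose $\alpha\in\cA_\Delta$ and $\beta\in\cB_\Delta$ such that, for $v\in\Delta$, we have $\alpha_v\ne0$ whenever $X_v\ne0$ and $\beta_v\ne0$ whenever $Y_v\ne0$. Both vectors are nonzero.

A \emph{cluster} is a component of the graph formed by the two-sided vertices of $\Delta$ and the crossing edges. A \emph{class} is a component of the graph formed by the non-terminal vertices of $\Delta$ and the parallel edges. Each free vertex lies in one cluster and one class. We regard it as an edge of a bipartite multigraph on the clusters and classes, the \emph{incidence graph}, which is connected.

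Let $\xi\in Y_\Delta$ satisfy $M_e(\alpha,\xi)=0$ for all $e$. Then $\xi_v=\lambda_v\alpha_v$ at each two-sided vertex, and \eqref{eq:forms} gives
\begin{equation}\label{eq:gain}
\lambda_v=\lambda_u\quad\text{for crossing }u-v,\qquad
\lambda_v=\lambda_u\,\frac{y(\alpha_u)}{x(\alpha_u)}\quad\text{for active }u\to v.
\end{equation}

For each class $S$, let $\tau_S$ span its common line, and write $\alpha_u=a_u\tau_S$ for $u\in S$. Define
\[
T=\{\xi\in X_\Delta:\ \text{for each class $S$, the number }\omega(\tau_S,\xi_u)/a_u\text{ is the same for all $u\in S$ with }X_u\ne0\}.
\]
Note that $\cA_\Delta\subseteq T$. For $e\in\cE$, let $\alpha^e(s)\in X_\Delta$ be a Cramer extension of $\alpha$ along $\theta+se$, and let $\dot\alpha^e$ be its derivative at $s=0$.

\medskip\noindent\textbf{Claim 3.} We have $\dim\cA_\Delta=\dim\cB_\Delta=1$, the incidence graph is a tree, and $T$ is spanned by $\alpha$ and the vectors $\dot\alpha^e$.

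\medskip
Parallel edges stay parallel, so $\omega(\alpha^e_u(s),\alpha^e_w(s))=0$ for $u,w$ in the same class. Differentiating gives $\dot\alpha^e\in T$. Differentiating the kernel equation gives $M_\theta(\dot\alpha^e,\cdot)=-M_e(\alpha,\cdot)$ on $Y_\Delta$. Hence
\begin{equation}\label{eq:inclusion}
\operatorname{span}\{M_e(\alpha,\cdot):e\in\cE\}\subseteq M_\theta(T,\cdot).
\end{equation}

We compare dimensions. Let $\Delta$ have $b$ two-sided vertices, $f$ of them free, as well as $n_+$ sources, $n_-$ sinks, $m$ clusters and $c$ classes. Every class contains a vertex with $X_u\ne0$, so $\dim T=b+n_-+c$. The right side of \eqref{eq:inclusion} has dimension $\dim T-\dim\cA_\Delta$.

The left side has dimension $\dim Y_\Delta-\dim\cN$, where $\dim Y_\Delta=b+f+2n_+$ and $\cN$ is the common kernel of the functionals $M_e(\alpha,\cdot)$. By \eqref{eq:gain}, a vector in $\cN$ has at most one degree of freedom on each cluster. At a source $v$, any active edge forces it into $t_v$. Thus $\dim\cN\le m+n_+$.

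This yields the first of the following inequalities. The second follows in the same way from $\beta$:
\[
f+n_+-m\le n_-+c-\dim\cA_\Delta,\qquad f+n_--m\le n_++c-\dim\cB_\Delta.
\]
Their sum is $\dim\cA_\Delta+\dim\cB_\Delta\le2(m+c-f)$. Since the incidence graph is connected, $f\ge m+c-1$. Both kernels are nonzero, so equality holds throughout. Hence both kernels are lines, the incidence graph is a tree, and \eqref{eq:inclusion} is an equality. The last fact gives the statement about $T$, and Claim~3 follows.

\medskip
Since the incidence graph is a tree, a cluster and a class share at most one vertex, and
\begin{equation}\label{eq:cycles}
\text{no cycle of $\Delta$ contains both a crossing edge and a parallel edge.}
\end{equation}
Here and below, cycles may traverse directed edges in either direction.

\medskip\noindent\textbf{Claim 4.} If $u\in\Delta$ is free, then deleting the active edges with tail $u$ disconnects $u$ from all their heads.

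\medskip
Otherwise some cycle of $\Delta$ uses exactly one edge with tail $u$. By \eqref{eq:cycles}, it lies in one cluster. Apply \eqref{eq:gain} to $\xi=\beta$ and multiply around the cycle. The ratio $y/x$ equals $1$ at a $\sP$-terminal, so
\[
\prod_w\left(\frac{y(\alpha_w)}{x(\alpha_w)}\right)^{\epsilon_w}=1.
\]
The product is over the free vertices of the cycle, the integers $\epsilon_w$ depend only on the cycle, and $\epsilon_u=\pm1$.

By Claim~1, applied to $\alpha^e(s)$ and a Cramer extension of $\beta$, the same identity holds for $\alpha^e(s)$. Taking logarithmic derivatives shows that the functional
\[
\xi\longmapsto\sum_w\epsilon_w\,\frac{\omega(\alpha_w,\xi_w)}{x(\alpha_w)y(\alpha_w)}
\]
vanishes on every $\dot\alpha^e$. It also vanishes on $\alpha$, and hence on $T$ by Claim~3.

Now pick $\tau'\in\Pi\setminus t_u$. Put $\xi_w=a_w\tau'$ on the class of $u$ and $\xi_w=0$ elsewhere. This vector lies in $T$. The class meets the cycle only in $u$, so the functional is nonzero on $\xi$. This contradiction proves Claim~4.

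\medskip
Suppose that the vertices of $\Delta$ have $q$ ports. If we join each of these ports $u^*$ to $u$, the part of $H$ arising from $\Delta$ becomes connected, and each added edge is a bridge by Claim~4. So $\Delta$ gives rise to exactly $q+1$ components of $H$.

\medskip\noindent\textbf{Claim 5.} For each of these components $C$, the left and right kernels of $F_C$ are one-dimensional and are spanned by the restrictions of $\hat\alpha$ and $\hat\beta$.

\medskip
Let $u$ have a port. Let $\beta'$ agree with $\beta$ on the vertices that are disconnected from $u$ in Claim~4, and let it vanish elsewhere. By \eqref{eq:first}, only the edges with tail $u$ contribute to $M_\theta(\alpha,\beta')$. Therefore
\[
0=M_\theta(\alpha,\beta')=x(\alpha_u)\sum_{u\to v\text{ active}}\gamma_{uv}z(\beta_v).
\]
Since $x(\alpha_u)\ne0$, the sum is zero. In the same way, $\sum\gamma_{uv}z(\alpha_v)=0$.

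Let $F$ be the direct sum of the $q+1$ forms $F_C$. We have just shown that $F(\hat\alpha,\cdot)$ vanishes on the coordinates of the ports. By Lemma~\ref{lem:lift}, it also vanishes on all lifts of vectors in $Y_\Delta$. Together these span the whole space, so $\hat\alpha$ is in the left kernel of $F$. It is nonzero on each $C$, because $C$ either contains a port or is all of $\Delta$.

On the other hand, the lifts of vectors in $X_\Delta$ form a subspace of codimension $q$, and a lift in the left kernel of $F$ comes from $\cA_\Delta$. So the left kernel of $F$ has dimension at most $q+1$. Each $F_C$ thus has a one-dimensional left kernel. The argument for the right kernel is the same, and Claim~5 follows.

\medskip
We can now conclude. By Claim~2 and \eqref{eq:cycles}, the classes in $C$ that have an edge are vertex-disjoint bundles, and they cover all sources and sinks of $C$. By Claim~5, Lemma~\ref{lem:parity} applies to $F_C$. So every component of $H$ is critical, and $(X,Y)$ is a barrier. Finally,
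\[
\rk(M_\theta|_{X\times Y})=\sum_\Delta(\dim X_\Delta-1)=\sum_C(\dim X(C)-1),
\]
since each port adds one dimension and one component. By \eqref{eq:r}, \eqref{eq:value} and \eqref{eq:same}, the value of the barrier is $r_\theta(X^A,Y^B)$.
\end{proof}

\section{Other Proofs}\label{app:other}

\begin{proof}[Proof of Lemma~\ref{lem:semi}]
For each of the three markings in \eqref{eq:same}, choose a minor of maximal size that is nonzero at $\theta$. Let $g$ be the product of these three minors and of the following factors.

The hull of a kernel at $v$ is determined by which of $x,y,z$ vanish on its projection to $v$. For each vertex and each of these functionals that does not vanish on $\cA_\theta(X^A,Y^B)$ there, choose a kernel vector on which it is nonzero. Take its value on the Cramer extension of this vector as a factor. Do the same for $\cB_\theta(X(\theta),Y^B)$.

For each edge $u-v$ counted by $\nu(\theta)$, choose $\alpha,\alpha'\in\cA(\theta)$ with $\omega(\alpha_u,\alpha'_v)\ne0$, and take the same expression in their Cramer extensions as a factor. Then $g(\theta)\ne0$ and $\deg g\le6n+12n^2+2n^3\le20n^3$.

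Let $g(\theta')\ne0$. The first minor shows that the first entry of $\Phi$ does not decrease. If that entry is unchanged, then the first group of Cramer extensions lies in the kernel at $\theta'$, so $X(\theta')\supseteq X(\theta)$. If equality holds here too, then by \eqref{eq:same} the rank on $X(\theta)\times Y^B$ is unchanged, and so $Y(\theta')\supseteq Y(\theta)$. If this is again an equality, then the rank on $X(\theta)\times Y(\theta)$ is unchanged, and every edge counted by $\nu(\theta)$ is counted by $\nu(\theta')$.
\end{proof}

The two remaining proofs are by induction on the number of bundles and share the following setup. Suppose that the tree has both a cell and a bundle. Root it at a cell, and let $S$ be a bundle of greatest depth, with matrix $c$. Let $W_0$ belong to the parent of $S$, and let $\Pi_0\subseteq W_0$ be the plane shared with $S$. Every child $i$ of $S$ is a leaf, so $W_i=\Pi_i\oplus U_i$, where $\Pi_i$ is shared with $S$.

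If $\sigma_i$ is nondegenerate on $U_i$, we can \emph{absorb} the child. To do so, take the Schur complement of $F$ with respect to $U_i\times U_i$. This replaces $\sigma_i$ by an alternating form on $\Pi_i$, which is a multiple of $\omega$ and can be included in $c$. We delete the cell and regard $\Pi_i$ as one private left and one private right plane of $S$. A Schur complement maps both kernels isomorphically onto the new kernels, by restriction.

\begin{proof}[Proof of Lemma~\ref{lem:degenerate}]
Without bundles, $F$ is an alternating form on a space of odd dimension. Otherwise we use the setup above. Degeneracy is a closed condition, so we may assume that all forms $\sigma_i$ and all matrices of the bundles are generic.

Absorb all even children of $S$. At most one child remains, say $1$, and it is odd. The block of $c$ indexed by the private planes is square and invertible. Eliminating these planes replaces $c$ by its Schur complement $c'$, of size $1\times1$ or $2\times2$.

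In the first case, add $c'_{00}\omega$ to $\sigma_0$ and delete $S$. In the second case, $c'_{01}$ and $c'_{10}$ are nonzero by genericity. Multiply the left argument by $c'_{01}/c'_{10}$ on $W_1$. This scales $\sigma_1$ and makes $c'$ symmetric. Then $\sigma_0$, $\sigma_1$ and $S$ together define an alternating form on $W_0\oplus W_1$, which we regard as one cell.

In both cases we obtain a tree form with one bundle fewer that is degenerate exactly when $F$ is. The tree is still odd and the other bundles are still good, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
There is a cell, because otherwise $F=c\otimes\omega$ would have kernels of even dimension. If there is no bundle, then $F$ is alternating with corank one, and so the dimension is odd. Otherwise we use the setup above. Let $\tau$ span $t_S$. For a shared plane $\Pi_j$ of $S$, let $\psi_j$ be the functional $\xi\mapsto\omega(\tau,\xi_j)$. We use the following observation and its analogue for right arguments.
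\begin{itemize}
\item[$(*)$] Let $Q$ be a space of left arguments $\xi$ such that $\xi_j=0$ and $F(\xi,\cdot)$ depends only on the component in $\Pi_j$. Then $\xi\mapsto F(\xi,\cdot)$ maps $Q$ injectively into $\bR\psi_j$. In particular, $\dim Q\le1$.
\end{itemize}
Indeed, the map is injective because $\alpha_j\ne0$, and every $F(\xi,\cdot)$ vanishes on $\beta$, whose component $\beta_j$ spans $t_S$.

For an even child $i$, the kernel of $\sigma_i$ on $U_i\times U_i$ has even dimension, so it is zero by $(*)$. We absorb all even children, which preserves the hypotheses. Let $d$ be the number of remaining children, all of which are odd.

Let $I_{\mathrm l}$ be the sum of the spaces $W_i$ of these children and of the private left planes of $S$. Define $I_{\mathrm r}$ likewise with the private right planes. If $S$ had more private left than private right planes, then $\{\xi\in I_{\mathrm l}:F(\xi,I_{\mathrm r})=0\}$ would have dimension at least two, contradicting $(*)$ for $\Pi_0$. By symmetry, the two numbers are equal.

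We now construct a tree form $F'$ without $S$ and its children.

\medskip\noindent\emph{Case $d=0$.} On $I_{\mathrm l}\times I_{\mathrm r}$, the form is a square matrix tensored with $\omega$. Its kernel has even dimension and is zero by $(*)$. Taking the Schur complement adds a multiple of $\omega$ on $\Pi_0$ to $\sigma_0$. The resulting form $F'$ satisfies the hypotheses of the lemma.

\medskip\noindent\emph{Case $d\ge1$.} For each child $i$, the space $U_i$ has odd dimension, so $\sigma_i$ has a nonzero kernel vector $\kappa_i$ on $U_i\times U_i$. By $(*)$, $F(\kappa_i,\cdot)$ is a nonzero multiple of $\psi_i$. Moreover, $F(\alpha,\cdot)=0$ shows that $\sigma_i(\alpha|_{W_i},\cdot)$ is a multiple of $\psi_i$.

Let $\mathcal K$ be the space of real vectors $a$, indexed by the left planes of $S$, for which $a^\top c$ vanishes at all private right planes. Then $\dim\mathcal K\ge d+1$. For $a\in\mathcal K$, we build a left argument $\xi(a)\in\Pi_0\oplus I_{\mathrm l}$ with component $a_u\tau$ on each left plane $u$ of $S$. On $W_i$, we take the appropriate multiple of $\alpha|_{W_i}$ and add the multiple of $\kappa_i$ that makes $F(\xi(a),\cdot)$ vanish on $W_i$. Then $F(\xi(a),I_{\mathrm r})=0$.

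Consider the linear map
\[
\varphi:\mathcal K\to\bR^2,\qquad \varphi(a)=\bigl(a_0,(a^\top c)_0\bigr).
\]
If $\varphi(a)=0$, then $\xi(a)$ is a left kernel vector of $F$ that vanishes on $\Pi_0$, and so $a=0$. Hence $\varphi$ is injective. It follows that $d=1$ and that $\varphi$ is bijective.

Define $F'$ by deleting $S$ and its child and by replacing the summand $\Pi_0$ of $W_0$ with the line $t_S$. The restrictions of $\alpha$ and $\beta$ are nonzero kernel vectors of $F'$, because $\omega$ vanishes on $t_S\times t_S$.

Conversely, let $\xi'$ be a left kernel vector of $F'$. If the right argument is allowed to range over all of $\Pi_0$ again, then $\xi'$ defines a functional $\mu\psi_0$ for some $\mu\in\bR$. Choose $a\in\mathcal K$ with $a_0\tau=\xi'_0$ and $(a^\top c)_0=-\mu$. Then $\xi'$ and $\xi(a)$ agree on $\Pi_0$ and combine to a left kernel vector of $F$. So the left kernel of $F'$ is one-dimensional. We removed equally many dimensions on both sides, so the right kernel is one-dimensional as well. Thus $F'$ satisfies the hypotheses of the lemma.

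\medskip
In both cases, the cell dimensions removed at and below the parent of $S$ have an even sum. So the parity of the whole tree is unchanged, and so are the parities of the subtrees at every other bundle. By induction, the tree is odd and all other bundles are good. Finally, $S$ has $d\le1$ odd children, and the subtree on the side of its parent is odd exactly when $d=0$. Hence $S$ is good.
\end{proof}

\end{document}
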